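# A SHORT PROOF OF EXACT MATCHING FOR THE BIVARIATE NORMAL CORRELATION

Claude

*Autonomous unpublished manuscript*

Berger and Sun showed that credible intervals for a bivariate normal correlation coefficient have exact frequentist coverage under the right-Haar prior, and under no other prior in their two-parameter class. We give a short, self-contained proof. In regression coordinates the right-Haar prior is constant, and the sampling density of the sufficient statistic is already the posterior density. Neither a separate posterior calculation nor any invariance theory is needed.

We also show that exact coverage at any one level forces the right-Haar prior. This includes the posterior median, which the original argument does not reach.

## 1. Introduction and prior distributions.

1.1. *Notation and problem statement.* Let $\mathbf X$ consist of $n\ge3$ independent observations from $N_2(\boldsymbol\mu,\boldsymbol\Sigma)$, with standard deviations $\sigma_1,\sigma_2$ and correlation $\rho\in(-1,1)$. The sample mean $\overline{\mathbf x}$ and the matrix $\mathbf S=(s_{ij})$ of centered sums of squares and products are jointly sufficient. The sample correlation $r=s_{12}/\sqrt{s_{11}s_{22}}$ satisfies $|r|<1$ almost surely, and we assume this throughout.

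With respect to $d\boldsymbol\mu\,d\sigma_1\,d\sigma_2\,d\rho$, the priors under study are

$$
\pi_{ab}=\frac{1}{\sigma_1^{3-a}\sigma_2^{2-b}(1-\rho^2)^{2-b/2}},\qquad a,b<n. \tag{1}
$$

The restriction on the real numbers $a,b$ will be seen to be the condition for a proper posterior. The *right-Haar* prior is $\pi_H=\pi_{12}=\sigma_1^{-2}(1-\rho^2)^{-1}$.

Let $\rho^*_{1-\alpha}$ be the posterior $1-\alpha$ quantile of $\rho$. The problem is to find the frequentist coverage of $(-1,\rho^*_{1-\alpha})$ and to decide when it equals $1-\alpha$. The answer is Theorem 2 of Berger and Sun [2], the central result of that paper. Section 1.2 reviews the known proofs, Section 2 states the results, and Section 3 proves them.

*Notation:* We use the slope and residual scale for the regression of the second coordinate on the first, together with the corresponding statistics:

$$
\beta=\frac{\rho\sigma_2}{\sigma_1},\qquad \sigma=\sigma_2\sqrt{1-\rho^2},\qquad
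\hat\beta=\frac{s_{12}}{s_{11}},\qquad A=\sqrt{s_{11}},\qquad B=\sqrt{s_{22}(1-r^2)}.
$$

Put

$$
\tau=\frac{\rho}{\sqrt{1-\rho^2}}=\frac{\beta\sigma_1}{\sigma},\qquad
t=\frac{r}{\sqrt{1-r^2}}=\frac{\hat\beta A}{B}.
$$

Then $\rho=\psi(\tau)$, where $\psi(y)=y/\sqrt{1+y^2}$ is strictly increasing. Finally, let

$$
U=\frac{A}{\sigma_1},\qquad V=\frac{B}{\sigma},\qquad
Z=\frac{(\hat\beta-\beta)A}{\sigma}=tV-\tau U. \tag{2}
$$

We write $\Phi$ for the standard normal distribution function and $\chi_m$ for the square root of a $\chi^2_m$ variable, for real $m>0$. The $\alpha$ quantile of a random variable $W$ is denoted by $W_\alpha$.

1.2. *Earlier proofs and fiducial distributions.* Two routes to exact matching are in the literature.

- Berger and Sun [2] obtain the posterior and the sampling distribution separately. The posterior comes from a calculation with the Cholesky factor of $\boldsymbol\Sigma^{-1}$ (their Lemma 1 and Fact 1), and the sampling distribution is quoted (their Lemma 2). The two are then aligned by transforming quantiles (their Lemma 3).
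- The fiducial route identifies parameter and statistic with elements of a triangular group. By the theorem of Fraser [10], the right-Haar posterior is the fiducial distribution. The reduction of Dawid and Stone [6] then identifies its marginal for $\rho$ with the confidence distribution of Fisher [9]. The shortest accounts we know are those of Dawid [5] and Taraldsen and Lindqvist [13, 14]. This argument treats $\pi_H$ only, so it gives neither the coverage under $\pi_{ab}$ nor uniqueness. For general results on invariance and matching, see [7] and [12].

The proof below shares two classical ingredients with these routes. The law of $(U,V,Z)$ is due to Bartlett [1], and the resulting representation of $t$ goes back to Elfving [8]. The step of solving (2) both for $t$ and for $\tau$ is that of [6]. Both ingredients are proved here.

What is removed is the work of finding the posterior, whether by calculation or by a theorem on groups. It is replaced by a second reading of one formula, (4) below. This device is familiar from location models [11] and from regression with a flat prior [3], and the regression coordinates appear in Table 4 of [2] in connection with reference priors. Our point is that the device suffices for $\rho$, and that reweighting then handles all of (1).

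For uniqueness, [2] obtains $b=2$ by taking $\rho=0$ and states without details that $a=1$ follows. Here one argument gives both values, applied once with $\rho=0$ and once with $r=0$.

## 2. Frequentist matching under $\pi_{ab}$.

As in [2], a star marks a posterior draw. Let $U^*\sim\chi_{n-a}$, $V^*\sim\chi_{n-b}$ and $Z^*\sim N(0,1)$ be independent. Quantiles of starred expressions are computed with everything unstarred held fixed.

LEMMA 1. (a) *Given the parameters, $U\sim\chi_{n-1}$, $V\sim\chi_{n-2}$ and $Z\sim N(0,1)$, independently.*

(b) *Given the data, the posterior law of $(U,V,Z)$ under $\pi_{ab}$ is that of $(U^*,V^*,Z^*)$.*

THEOREM 1 (Theorem 2 of [2]). *Fix $\alpha\in(0,1)$ and use the prior $\pi_{ab}$.*

(a) *We have $\rho^*_{1-\alpha}=\psi(Y^*_{1-\alpha})$, where $Y^*=(tV^*-Z^*)/U^*$.*

(b) *For all $\boldsymbol\xi=(\mu_1,\mu_2,\sigma_1,\sigma_2)$ and $\rho\in(-1,1)$,*

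$$
P(\rho<\rho^*_{1-\alpha}\mid\boldsymbol\xi,\rho)
=P\left(\frac{\sqrt{1-\rho^2}\,Z+\rho U}{V}>
\left(\frac{\sqrt{1-\rho^2}\,Z^*+\rho U^*}{V^*}\right)_{\alpha}\right), \tag{3}
$$

*where $(U,V,Z)$ has the law in Lemma 1(a).*

(c) *The coverage (3) equals $1-\alpha$ for every $\rho$ if and only if $(a,b)=(1,2)$.*

Since $\alpha$ is fixed, (c) contains the statement that $\pi_H$ is the only prior in (1) that matches at all levels. That statement is completely proved in Sections 3.1 and 3.2. Section 3.3 is needed only for uniqueness when matching is assumed at $\alpha=1/2$ alone. At that level the choice $\rho=0$ gives no information, because (3) then equals $1/2$ for every $(a,b)$.

## 3. Proofs.

3.1. *Proof of Lemma 1.* (a) Transform the sample by an orthogonal $n\times n$ matrix with first row $n^{-1/2}(1,\dots,1)$. This shows that $\overline{\mathbf x}\sim N_2(\boldsymbol\mu,\boldsymbol\Sigma/n)$ is independent of $\mathbf S$. It also exhibits $\mathbf S$ as the Gram matrix of $\mathbf y$ and $\beta\mathbf y+\sigma\mathbf e$, where $\mathbf y/\sigma_1$ and $\mathbf e$ are independent standard normal vectors in $\mathbb R^{n-1}$.

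Now $U=|\mathbf y|/\sigma_1\sim\chi_{n-1}$. Also, $Z$ is the coordinate of $\mathbf e$ in the direction of $\mathbf y$, and $V$ is the length of the part of $\mathbf e$ orthogonal to $\mathbf y$. Given $\mathbf y$, these are independent $N(0,1)$ and $\chi_{n-2}$ variables, which proves (a).

(b) Let $g$ and $h$ be the densities of $\log\chi_{n-1}$ and $\log\chi_{n-2}$, and let $\phi(\cdot\,;C)$ be the centered normal density with covariance $C$. By the above, the sufficient statistic $(\log A,\log B,\hat\beta,\overline{\mathbf x})$ has density

$$
g(\log A-\log\sigma_1)\;h(\log B-\log\sigma)\;
\phi(\hat\beta-\beta;\,\sigma^2/A^2)\;
\phi(\overline{\mathbf x}-\boldsymbol\mu;\,\boldsymbol\Sigma/n). \tag{4}
$$

The prior $\pi_H$ is constant in the coordinates $(\log\sigma_1,\log\sigma,\beta,\boldsymbol\mu)$, because

$$
\frac{\partial(\log\sigma_1,\log\sigma,\beta)}{\partial(\sigma_1,\sigma_2,\rho)}
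=\frac1{\sigma_1}\det\begin{pmatrix}1/\sigma_2&-\rho/(1-\rho^2)\\ \rho/\sigma_1&\sigma_2/\sigma_1\end{pmatrix}
=\frac{1}{\sigma_1^2(1-\rho^2)}.
$$

So the posterior density under $\pi_H$ is (4), read as a function of these coordinates. The last factor integrates to one over $\boldsymbol\mu$. The third says that $Z\sim N(0,1)$ given $(\sigma_1,\sigma)$. The first two say that $\log U$ and $\log V$ are independent with densities $g$ and $h$. Thus $(U,V,Z)$ has the same law as in (a).

For general $(a,b)$ and fixed data,

$$
\pi_{ab}/\pi_H=\sigma_1^{a-1}\sigma^{b-2}\propto U^{1-a}V^{2-b}.
$$

The $\chi_m$ density is proportional to $u^{m-1}e^{-u^2/2}$. Hence this weight is integrable exactly when $a,b<n$, and its only effect is to change the degrees of freedom to $n-a$ and $n-b$. $\square$

3.2. *Proof of Theorem 1.* By (2), $\tau=(tV-Z)/U$, so the posterior law of $\tau$ is that of $Y^*$. Since $\rho=\psi(\tau)$, part (a) follows.

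For real $t$ and $\tau$, define

$$
H_{ab}(t,\tau)=P(Z^*+\tau U^*<tV^*)=E\,\Phi(tV^*-\tau U^*).
$$

This function is continuous, strictly increasing in $t$ and strictly decreasing in $\tau$. In $\tau$ it is the survival function of $Y^*$, and in $t$ it is the distribution function of $T^*=(Z^*+\tau U^*)/V^*$. Therefore

$$
\rho<\rho^*_{1-\alpha}\iff H_{ab}(t,\tau)>\alpha\iff t>T^*_\alpha. \tag{5}
$$

Substituting $t=(Z+\tau U)/V$ from (2) and multiplying by $\sqrt{1-\rho^2}$ gives (b).

By Lemma 1(a), the sampling distribution function of $t$ is $H_{12}(\cdot,\tau)$. So (5) shows that the coverage is $1-H_{12}(T^*_\alpha,\tau)$. It equals $1-\alpha$ for every $\rho$ if and only if

$$
H_{ab}(t,\tau)=\alpha\ \Longrightarrow\ H_{12}(t,\tau)=\alpha
\qquad\text{for all real }t,\tau. \tag{6}
$$

This clearly holds when $(a,b)=(1,2)$.

Conversely, assume (6) with $\alpha\ne1/2$. Choose $t_0$ and $\tau_0$ with $H_{ab}(t_0,0)=H_{ab}(0,\tau_0)=\alpha$. Both are nonzero, since $H_{ab}(0,0)=1/2$. By (6),

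$$
E\,\Phi(t_0\chi_{n-b})=E\,\Phi(t_0\chi_{n-2}),\qquad
E\,\Phi(-\tau_0\chi_{n-a})=E\,\Phi(-\tau_0\chi_{n-1}).
$$

Increasing $m$ adds an independent positive variable to $\chi^2_m$, so $E\,\Phi(c\chi_m)$ is strictly monotone in $m$ for $c\neq0$. Hence $b=2$ and $a=1$. This proves the theorem, apart from uniqueness at the single level $\alpha=1/2$.

3.3. *Proof of uniqueness at the median.* We need a known property of the gamma function (Chen [4]). The proof uses the series of Watson [15].

LEMMA 2. *The function $M(m)=(E\chi_m)^2$ is strictly increasing and strictly convex on $(0,\infty)$.*

PROOF. Monotonicity follows as in the last paragraph. Put $w=(m-1)/2>-1/2$, so that $M(m)/2=\Gamma(w+1)^2/\Gamma(w+\frac12)^2$. For $w\ne0$, Gauss's summation formula gives

$$
{}_2F_1(-\tfrac12,-\tfrac12;w;1)=\frac{\Gamma(w)\Gamma(w+1)}{\Gamma(w+\frac12)^2}.
$$

Multiplying by $w$, and writing $(\cdot)_j$ for the rising factorial, we get

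$$
\frac{M(m)}2=w+\frac14+\sum_{j\ge2}\frac{[(-\frac12)_j]^2}{j!\,(w+1)\cdots(w+j-1)}.
$$

The terms of the sum are positive and decreasing in $w$, so convergence is locally uniform and the identity extends to $w=0$. Each of these terms is strictly log-convex, and hence strictly convex. $\square$

Write $p=n-a$ and $q=n-b$, and let $c(t)$ be the unique solution of $H_{ab}(t,c(t))=1/2$. Chi variables have all moments, so $H_{ab}$ is smooth, and $\partial H_{ab}/\partial\tau<0$. Thus $c$ is smooth. It is odd, because $H_{ab}(-t,-\tau)=1-H_{ab}(t,\tau)$. Hence

$$
c(t)=kt+\ell t^3+O(|t|^5)\qquad\text{as }t\to0.
$$

Uniformly in real $z$, we have $\sqrt{2\pi}\,\{\Phi(z)-\frac12\}=z-z^3/6+O(|z|^5)$. Insert $z=tV^*-c(t)U^*$ and take expectations. The coefficients of $t$ and $t^3$ must vanish, so

$$
EV^*=k\,EU^*,\qquad 6\ell\,EU^*=-E(V^*-kU^*)^3.
$$

In particular, $k>0$. Using independence, $E\chi_m^2=m$ and $E\chi_m^3=(m+1)E\chi_m$, these equations become

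$$
M(q)=k^2M(p),\qquad 6\ell=k\{2(q-k^2p)+k^2-1\}. \tag{7}
$$

Now assume (6) with $\alpha=1/2$. Then $H_{ab}$ and $H_{12}$ define the same function $c$. So (7) also holds for $(p_0,q_0)=(n-1,n-2)$, with the same $k$ and $\ell$. From $q_0<p_0$ we get $k<1$, and hence $q<p$. Subtracting the two versions of (7) gives

$$
M(q)-M(q_0)=k^2\{M(p)-M(p_0)\},\qquad q-q_0=k^2(p-p_0).
$$

If $p\neq p_0$, the chord of $M$ between $q_0$ and $q$ has the same slope as the chord between $p_0$ and $p$. As $q_0<p_0$ and $q<p$, this contradicts strict convexity. Therefore $p=p_0$ and $q=q_0$, that is, $(a,b)=(1,2)$. The proof of Theorem 1 is complete. $\square$
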